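\documentclass[a4paper, leqno, oneside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\begin{document}

\title[A short proof for end-devouring sets of rays]{A short proof for end-devouring sets of rays with prescribed start vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gollin and Heuer showed that any non-empty set of disjoint rays in a countable end of a graph can be replaced by one that has the same start vertices and meets every ray of the end.
We give a short proof of this theorem by minimising distances.
\end{abstract}
\maketitle

\section{Introduction}

The ends of an infinite graph describe the directions in which one can escape to infinity.
When building a spanning structure, it can be useful to block such a direction completely by disjoint rays, and to have control over where these rays begin.

To make this precise, recall that a \textit{ray} is a one-way infinite path; its first vertex is its \textit{start vertex}.
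Two rays of a graph~$G$ are \textit{equivalent} if no finite vertex set meets all paths between them.
An \textit{end} of~$G$ is a class~$\omega$ of this equivalence relation, and its elements are the \textit{$\omega$-rays}.
The end~$\omega$ is \textit{countable} if every set of disjoint $\omega$-rays is countable.
A set of $\omega$-rays \textit{devours}~$\omega$ if no $\omega$-ray avoids its union.

In his work on infinite Hamilton cycles, Georgakopoulos~\cite{Georgakopoulos} proved the following theorem for finite~$\mathcal{R}$ and conjectured it for infinite~$\mathcal{R}$.
The conjecture was settled by Gollin and Heuer.

\begin{theorem}[\cite{GollinHeuer}]\label{thm:main}
Let $\omega$ be a countable end of a graph~$G$, and let $\mathcal{R}$ be a non-empty set of disjoint $\omega$-rays.
Then $\omega$ is devoured by a set~$\mathcal{R}'$ of disjoint $\omega$-rays that has the same set of start vertices as~$\mathcal{R}$.
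\end{theorem}

The assumption $\mathcal{R} \neq \emptyset$ is implicit in~\cite{GollinHeuer}, as the empty set devours no end.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{GollinHeuer}, and we keep its outline.
It enumerates the vertices on a maximal set of disjoint $\omega$-rays, builds~$\mathcal{R}'$ from extendable finite initial segments, and obtains a contradiction by rerouting a ray of~$\mathcal{R}'$ along an $\omega$-ray that was missed.
Each step there aims to cover the next vertex or to separate it from~$\omega$.
This cannot always be done, and the main work is to show that it could have been done for a vertex on a missed ray.
That takes two nested extremal choices and a case analysis of how a further ray can run.

Our contribution is to change the aim: each step merely gets \textit{as close as possible} to the next vertex.
This can always be done, and the separation argument is no longer needed.
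We also do without the characterisation of $\omega$-rays in~\cite[Lemma~2]{GollinHeuer}.
Instead, we keep the limit rays in~$\omega$ by joining their initial segments to one fixed $\omega$-ray, a device used for example by Hamann and Heuer~\cite[Section~3]{HamannHeuer}.

\section{Preliminaries}

Graphs are simple and undirected, and may have any cardinality.
Our notation follows~\cite{Diestel}.
In particular, $0 \in \mathbb{N}$, paths are finite and may consist of a single vertex, and `disjoint' means vertex-disjoint.

For a vertex~$x$ on a ray~$R$, the \textit{initial segment}~$Rx$ is the subpath of~$R$ from its start vertex to~$x$, and the \textit{tail}~$xR$ is the subray starting at~$x$.
If $P$ is a path containing $x$ and~$y$, then $xPy$ is its subpath between these vertices.

Two rays are equivalent if and only if for every~$n \in \mathbb{N}$ there are $n$ disjoint paths between them.
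Indeed, for equivalent rays such paths can be picked one after another, and conversely fewer than $n$ vertices cannot meet each of $n$ disjoint paths.

\section{Theorem}

The proof rests on one observation.
Suppose that a set of disjoint $\omega$-rays misses an $\omega$-ray~$Q$ through a vertex~$v$.
Follow a shortest path from these rays towards~$v$, and turn onto~$Q$ at the first opportunity.
This reroutes one of the rays and brings the set closer to~$v$.
So we construct rays for which no such improvement is possible, treating one vertex~$v$ at a time and measuring distances outside the finite part that has already been fixed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\omega$ is countable, we can enumerate the start vertices of the rays in~$\mathcal{R}$ as $S = \{ s_j \; ; \; j < |\mathcal{R}| \}$, and the vertices on the rays of some inclusion-maximal set of disjoint $\omega$-rays as $v_0, v_1, \ldots$\,.
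By maximality, every $\omega$-ray contains some~$v_n$.
Fix an $\omega$-ray~$T$.

By a \textit{system} we mean the union of a set of disjoint $\omega$-rays whose set of start vertices is~$S$.
A \textit{stump} of a system is a union of initial segments of finitely many of its rays, one for each of these rays.
As its components are paths starting in~$S$, a stump of one system is a stump of every system that contains it as a subgraph.

We define stumps $F_0 \subseteq F_1 \subseteq \cdots$ recursively, beginning with the empty stump~$F_0$ of the system~$\bigcup \mathcal{R}$.
Let $F_n$ be given.
For $H \subseteq G$ let $d_n(H)$ be the least length of a path in $G - V(F_n)$ from a vertex of~$H$ to~$v_n$, or $\infty$ if there is no such path.
\begin{enumerate}
\item[$(\ast)$] Among all systems containing~$F_n$, choose $L_n$ with $d_n(L_n)$ minimum.
\end{enumerate}
Then let $F_{n+1} \supseteq F_n$ be a stump of~$L_n$ so large that
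\begin{enumerate}
\item $d_n(F_{n+1}) = d_n(L_n)$, and
\item for every $j < \min\{n, |\mathcal{R}|\}$, some component of~$F_{n+1}$ contains~$s_j$ and is joined to~$T$ by $n$ disjoint paths in~$G$.
\end{enumerate}
This is possible: the rays of~$L_n$ are equivalent to~$T$, so both conditions are ensured by including finitely many suitable vertices of~$L_n$.

Put $L := \bigcup_{n \in \mathbb{N}} F_n$.
Each component of~$L$ is an increasing union of paths starting at the same vertex of~$S$.
By~(2), every vertex of~$S$ occurs, and its component is joined to~$T$ by arbitrarily many disjoint paths, so it is an $\omega$-ray.
Thus $L$ is a system.
We claim that the set~$\mathcal{R}'$ of its rays devours~$\omega$.

Suppose that some $\omega$-ray~$Q$ avoids~$L$, and pick $n$ with $v_n \in V(Q)$.
The ray~$Q$ avoids the finite graph~$F_n$ and is equivalent to the rays of~$L$, so $G - V(F_n)$ contains a path from~$L$ to~$v_n$.
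Let $P$ be a shortest one.
It meets~$L$ only in its first vertex~$x$, which lies on $R \in \mathcal{R}'$, say.
Let $y$ be the first vertex of~$P$ on~$Q$; then $y \neq x$.
Replacing~$R$ in~$L$ by the $\omega$-ray
\[
    Rx \,\cup\, xPy \,\cup\, yQ
\]
gives a system~$L'$.
Moreover, $F_n \subseteq L'$, because $F_n$ is a stump of~$L$ that avoids~$x$ and hence all of~$xR$.
But $L'$ contains~$y$, and $yPv_n$ is shorter than~$P$.
Using $F_{n+1} \subseteq L$ and~(1), we obtain
\[
    d_n(L') < d_n(L) \leq d_n(F_{n+1}) = d_n(L_n),
\]
which contradicts~$(\ast)$.
\end{proof}

\end{document}
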